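\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\ccone}{\overline{\mathcal{C}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mix}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
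\newtheorem{example}[theorem]{Example}

\begin{document}

\title{From the invariance principle to exit times and record times for sums of stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the invariance principle for a strongly mixing stationary sequence determines the rate at which its partial sums leave a convex cone. The probability of staying in the cone up to time $n$ is regularly varying, with an index $-\kappa$ which depends only on the limit, and the conditioned sums converge. The limit may be Gaussian, stable, or stable with decorations. No Markov structure and no rate of convergence are assumed. For $\kappa<1$ it suffices that the mixing coefficients be $O(n^{-\gamma})$ with $\gamma>\kappa/(1-\kappa)$, and this threshold is sharp.

For real regularly varying sequences we compute $\kappa$ from the cluster of extremes. The classical exponent of Sparre Andersen and Spitzer is correct if and only if no cluster drives the sum below both of its end values. Otherwise the exponent is strictly larger.

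We also prove a Mittag--Leffler functional limit theorem for the record times of the partial sums. Their number undergoes a phase transition already for moving averages of order one.
\end{abstract}

\section{Introduction}

Fluctuation theory describes how long the sums $S_n=X_1+\dots+X_n$ stay positive and how often they reach a new maximum. For i.i.d.\ steps the answers depend very little on the distribution. If $\PP(S_n\leq0)\to\rho\in(0,1)$, then
\begin{equation}\label{eq:spitzer}
\PP(S_1>0,\dots,S_n>0)=n^{-\rho}\ell(n)
\end{equation}
with $\ell$ slowly varying, and the number of records has a Mittag--Leffler limit. In particular the exponent is $1/2$ for every nondegenerate symmetric walk. These results go back to Sparre Andersen \cite{SA}, Spitzer \cite{Sp} and Rogozin \cite{Ro}; see \cite[Section~8.9]{BGT}. Denisov and Wachtel \cite{DW} proved the counterpart of \eqref{eq:spitzer} for cones in $\RR^d$ in the Gaussian domain of attraction. Circular cones and rotationally invariant stable limits are treated in \cite{CDPW}.

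Much less is known for dependent steps. Exact asymptotics on the half line are available in the Gaussian domain for Markov chains with a spectral gap \cite{GLL} and for hyperbolic dynamical systems \cite{GQX}. Certain additive functionals of one-dimensional Markov processes can be handled by excursion theory \cite{BBT}. For general stationary sequences, Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} estimate the probability in \eqref{eq:spitzer} through the expected maximum. That method suits light tails, and it does not give the exponent $\rho$ of a walk with large jumps of both signs.

Invariance principles, on the other hand, are known in great generality. For regularly varying sequences, Basrak, Planini\'c and Soulier \cite{BPS} showed that the limit is a stable L\'evy process whose jumps are decorated by intervals, which record the range of the sums within a cluster of extremes. They deduced the limit of the running maximum, and they also studied the record times of the observations $X_i$. Multivariate decorated limits are studied in \cite{CKM}. On its face, a weak limit theorem says nothing about \eqref{eq:spitzer}, where the probability tends to zero.

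The main result of this article, Theorem~\ref{thm:main} in Section~\ref{sec:exit}, is that the invariance principle and a polynomial mixing rate nevertheless imply the analogue of \eqref{eq:spitzer}. It holds in every dimension, for convex cones, and for Gaussian, stable and decorated limits alike. The required mixing rate is sharp. Unlike \cite{DW,GLL}, we obtain a slowly varying function rather than a constant. Such a function is present in general even for i.i.d.\ steps; we do not determine how it depends on the starting point.

The proof rests on the fact, established in Section~\ref{sec:cond}, that the invariance principle survives conditioning on past events of polynomially small probability. The laws of the surviving sums therefore converge along subsequences to entrance laws of the killed limit, and we show that only one such law can occur.

In Section~\ref{sec:exponent} we compute the exponent in the setting of \cite{BPS}. The decorations do not affect the finite-dimensional distributions of the limit, but they change the exponent in \eqref{eq:spitzer}. Symmetric $1$-dependent sequences realize every exponent in $(1/2,1)$. Section~\ref{sec:records} deals with the record times of the partial sums. The proofs of two auxiliary results are given in Section~\ref{sec:lemmas}.

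Here are the assumptions and notation used throughout. Let $\{X_t,t\in\ZZ\}$ be a stationary $\RR^d$-valued sequence, $S_0=0$ and $\FF_k=\sigma(X_i,i\leq k)$. For $0\leq i\leq j$ put
\[
H_{i,j}=\conv\{S_k-S_i:i\leq k\leq j\}\;,\qquad D_{i,j}=\operatorname{diam}H_{i,j}\;.
\]
Compact convex sets are endowed with the Hausdorff metric.

\begin{hypothesis}\label{hyp:IP}
There exist $\alpha\in(0,2]$ and a nondecreasing positive sequence $\{a_n\}$, regularly varying with index $1/\alpha$, such that
\[
a_n^{-1}(S_n,H_{0,n})\dto(Z,K)\;,
\]
where $Z$ is not concentrated on an affine hyperplane.
\end{hypothesis}

For $d=1$ this is the joint convergence of $S_n$, $\min_{k\leq n}S_k$ and $\max_{k\leq n}S_k$. It follows from the convergence of $S_{\lfloor n\cdot\rfloor}/a_n$ to a nondegenerate stable process or Brownian motion, either in one of the Skorohod topologies or in the decorated spaces of \cite{BPS,CKM}.

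\begin{hypothesis}\label{hyp:mix}
For some $\gamma>0$, the strong mixing coefficients satisfy
\[
\mix(n)=\sup\big\{|\PP(A\cap B)-\PP(A)\PP(B)|:A\in\FF_0,\ B\in\sigma(X_i,i\geq n)\big\}=O(n^{-\gamma})\;.
\]
\end{hypothesis}

Both assumptions are in force in the whole paper. We put $\zeta=1$. If $\sup_n\EE[(D_{0,n}/a_n)^{\alpha\zeta}]<\infty$ for some $\zeta>1$, which is possible only for $\alpha=2$, that value of $\zeta$ may be used instead. Define $\eta_0$ by
\begin{equation}\label{eq:eta0}
\frac1{\eta_0}=\frac1\zeta+\frac1\gamma\;.
\end{equation}
Thus $\eta_0=\gamma/(1+\gamma)$ is always allowed. The function $b(y)=\min\{n\geq1:a_n\geq y\}$ is regularly varying with index $\alpha$. The letter $c$ denotes a finite positive constant which may change from line to line.

\section{The invariance principle under conditioning}\label{sec:cond}

We start with a rough large deviation bound, proved in Section~\ref{sec:lemmas}.

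\begin{lemma}\label{lem:LD}
Let $0<\eta<\eta_0$. For all $m\geq1$ and $y>0$,
\[
\PP(D_{0,m}>y)\leq c\,(m/b(y))^{\eta}\;,\qquad \PP(D_{0,m}>y)\wedge m^{-\gamma}\leq c\,b(y)^{-\eta}\;.
\]
\end{lemma}

The second bound allows us to separate a large oscillation from a rare event even when there is no gap between them.

\begin{lemma}\label{lem:joint}
Let $0<\eta<\eta'<\eta_0$. There is a constant $c$ such that the following holds whenever $1\leq n\leq b(y)$.
\begin{enumerate}[(i)]
\item For every $E\in\FF_0$,
\[
\PP(E,\,D_{0,n}>y)\leq c\,\PP(E)(n/b(y))^{\eta'}+c\,b(y)^{-\eta'}\;.
\]
\item Let $E_0\supset\dots\supset E_n$, with $E_m\in\FF_m$ and $\PP(E_m)\leq M(1+m)^{-\eta}$ for all $m$ and some $M\geq1$. Then
\[
\PP(E_n,\,D_{0,n}>y)\leq c\,Mn^{-\eta}(n/b(y))^{\eta'}\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n_j=\lfloor2^{-j}n\rfloor$, $m_j=n_{j-1}-n_j$ and $J=\lfloor\log_2n\rfloor+1$, so that $n_J=0$. Since $D_{0,n}\leq\sum_{j=1}^JD_{n_j,n_{j-1}}$, the event $\{D_{0,n}>y\}$ is covered by the events
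\[
B_j=\{D_{n_j,n_{j-1}}>y/(2j^2)\}\;,\qquad 1\leq j\leq J\;.
\]
The event $B_j$ depends only on $X_i$, $i>n_j$, and $n_j+1-n_{j+1}\geq m_j/2$. By Potter's bounds, $b(y)\leq cj^6b(y/(2j^2))$. Choose $\eta''\in(\eta',\eta_0)$. For $A\in\FF_{n_{j+1}}$, Lemma~\ref{lem:LD} gives
\begin{align*}
\PP(A\cap B_j)&\leq\PP(A)\PP(B_j)+\PP(B_j)\wedge cm_j^{-\gamma}\\
&\leq cj^{6\eta''}\Big\{\PP(A)\big(2^{-j}n/b(y)\big)^{\eta''}+b(y)^{-\eta''}\Big\}\;.
\end{align*}
Since $J\leq1+\log_2b(y)$, the last terms add up to at most $cb(y)^{-\eta'}$. Taking $A=E$ proves (i). For (ii) take $A=E_{n_{j+1}}$, which has probability at most $cM2^{j\eta}n^{-\eta}$, and note that $b(y)^{-\eta'}\leq n^{-\eta}(n/b(y))^{\eta'}$.
\end{proof}

For $t\geq0$ write $(Z_t,K_t)=t^{1/\alpha}(Z,K)$.

\begin{theorem}\label{thm:cond}
Let $0<\eta<\eta_0$ and $m_n/n\to t>0$. If $E_n\in\FF_0$ and $\PP(E_n)\geq n^{-\eta}$, then
\[
\law\big(a_n^{-1}(S_{m_n},H_{0,m_n})\mid E_n\big)\Rightarrow\law(Z_t,K_t)\;.
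\]
\end{theorem}

\begin{proof}
Let $g=\lfloor n^{1-\delta}\rfloor$, where $\delta\in(0,1)$ and $(1-\delta)\gamma>\eta$. By Lemma~\ref{lem:joint}(i), $\PP(D_{0,g}>\epsilon a_n\mid E_n)\to0$ for every $\epsilon>0$. Hence we may replace the pair by $a_n^{-1}(S_{m_n}-S_g,H_{g,m_n})$, which changes each component by at most $2D_{0,g}/a_n$. The conditional and unconditional laws of the new pair differ by at most $\mix(g)/\PP(E_n)\to0$ in total variation. Assumption~\ref{hyp:IP} completes the proof.
\end{proof}

\section{Exit times from cones}\label{sec:exit}

Let $\cone\neq\RR^d$ be a nonempty open convex cone. For $x\in\ccone$ define
\[
\tau_x=\inf\{k\geq1:x+S_k\notin\cone\}\;.
\]
When $d=1$ we take $\cone=(0,\infty)$, so that $\PP(\tau_0>n)$ is the probability in \eqref{eq:spitzer}.

\subsection{The limiting semigroup}

By Theorem~\ref{thm:cond}, the pairs which belong to consecutive time intervals are asymptotically independent. Hence, with a prime denoting an independent copy,
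\begin{equation}\label{eq:semigroup}
(Z_{s+t},K_{s+t})\stackrel d=\big(Z_s+Z'_t,\ \conv(K_s\cup(Z_s+K'_t))\big)\;.
\end{equation}
In particular $Z$ is strictly $\alpha$-stable. As it is not concentrated on a hyperplane, it has a bounded density. For $y\in\cone$ put
\begin{equation}\label{eq:kappa}
q(y,t)=\PP(y+K_t\subset\cone)\;,\qquad \kappa=\sup\{v\geq0:q(y,t)=O(t^{-v})\text{ as }t\to\infty\}\;.
\end{equation}
Call a function $f$ on $\cone$ increasing if $f(y')\geq f(y)$ whenever $y'-y\in\ccone$. Since $\cone+\ccone=\cone$, the function $q$ is increasing in $y$. It is nonincreasing in $t$, and $q(\epsilon y,t)=q(y,\epsilon^{-\alpha}t)$. Given $y\in\cone$, every compact subset of $\cone$ lies in $\epsilon y+\cone$ for small $\epsilon>0$. It follows that $\kappa\in[0,\infty]$ does not depend on $y$.

Following the exponential change of time used by Breiman \cite{Br}, define kernels $P_T$, $T\geq1$, on $\cone$ by
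\[
P_Tf(y)=\EE\big[f\big(T^{-1/\alpha}(y+Z_{T-1})\big);\ y+K_{T-1}\subset\cone\big]\;.
\]
By \eqref{eq:semigroup}, $P_TP_{T'}=P_{TT'}$. Fix $0<\eta<p/\alpha<\eta_0$ and put $w(y)=1+|y|^p$. A family $\{\mu_t,\,t\in\QQ,\,t>0\}$ of finite measures on $\cone$ will be called \emph{admissible} if
\[
\mu_{tT}=\mu_tP_T\ \text{ for all rational }T>1\;,\qquad \mu_t(w)=O(t^{-\eta})\ \text{ as }t\to0\;.
\]
The next lemma is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:liouville}
\begin{enumerate}[(i)]
\item If $\kappa>\eta$, every admissible family is zero.
\item If $\kappa<\eta$, all nonzero admissible families are multiples of one family of the form $\{t^{-\kappa}\pi\}$, where $\pi$ is a probability measure.
\item If $\kappa<\eta$, there exist $y\in\cone$ and an integer $N\geq2$ with $P_N(y,2y+\cone)>N^{-\eta}$.
\end{enumerate}
\end{lemma}

The measure $\pi$ does not depend on $(\eta,p)$. Indeed, the families obtained from two such pairs are both admissible for the pair with the smaller $p$.

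\subsection{Regular variation of the exit time}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{hyp:IP} and~\ref{hyp:mix} hold, and define $\eta_0$ and $\kappa$ by \eqref{eq:eta0} and \eqref{eq:kappa}.
\begin{enumerate}[(i)]
\item For all $x\in\ccone$ and $\eta<\kappa\wedge\eta_0$, we have $\PP(\tau_x>n)=O(n^{-\eta})$.
\item Suppose that $\kappa<\eta_0$. Then there exists $x_0\in\ccone$, equal to $0$ if $d=1$, such that for every $x\in x_0+\ccone$,
\begin{equation}\label{eq:main}
\PP(\tau_x>n)=n^{-\kappa}\ell_x(n)\;,\qquad \law(S_n/a_n\mid\tau_x>n)\Rightarrow\pi\;.
\end{equation}
Here $\ell_x$ is slowly varying, and the probability measure $\pi$ on $\cone$ depends only on $\cone$ and the law of $(Z,K)$. For any other $x\in\ccone$, either \eqref{eq:main} holds or $\PP(\tau_x>n)=O(n^{-\eta})$ for all $\eta<\eta_0$.
\end{enumerate}
\end{theorem}

We comment on the assumptions before giving the proof.

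\begin{remark}
With $\zeta=1$, the condition $\kappa<\eta_0$ means that $\kappa<1$ and $\gamma>\kappa/(1-\kappa)$. For instance, every real stationary sequence which satisfies Donsker's theorem and has $\mix(n)=O(n^{-1-\epsilon})$ obeys \eqref{eq:spitzer} with $\rho=1/2$. For $d\geq2$ some restriction on $x$ is needed, because a walk started near the vertex may be forced to leave the cone.
\end{remark}

\begin{remark}
Suppose that $\EE[X_0]=0$, that $\EE[|X_0|^r]<\infty$ for some $r>2$, that $\mix(n)$ decays faster than any power, and that the asymptotic covariance matrix is nonsingular. Then Assumption~\ref{hyp:IP} holds with a Brownian limit, and every $\zeta\in(1,r/2)$ is allowed, by the moment inequality of \cite{Yo} and the maximal inequality of \cite{Mo}. Hence part (ii) applies to every convex cone with $2\kappa<r$. For $\kappa>1$, the result of \cite{DW} for i.i.d.\ steps assumes a moment of order $2\kappa$.
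\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x\in\ccone$ and $0<\eta<p/\alpha<\eta'<\eta_0$. Put
\[
u_n=\PP(\tau_x>n)\;,\qquad M_n=\max_{0\leq m\leq n}(1+m)^\eta u_m\;,\qquad v_n=M_n(1+n)^{-\eta}\;.
\]
Then $M_n\geq1$, $u_n\leq v_n$, and $v_n$ is nonincreasing. We normalize by $v_n$ because, unlike $u_n$, it is known in advance to decrease at most polynomially.

\emph{Step 1. Compactness.} For rational $t>0$ let
\[
\mu_{n,t}=v_n^{-1}\,\PP\Big(\frac{x+S_{\lfloor nt\rfloor}}{t^{1/\alpha}a_n}\in\cdot\ ,\ \tau_x>nt\Big)\;.
\]
Choose $p'\in(p,\alpha\eta')$. By Lemma~\ref{lem:joint}(ii) and Potter's bounds,
\[
\PP(\tau_x>m,\ |S_m|>sa_m)\leq c\,v_ms^{-p'}\;,\qquad m\geq1\;,\ s\geq2\;.
\]
Consequently $\limsup_n\mu_{n,t}(w)\leq c\,(t^{-\eta}\vee1)$. Every subsequence therefore has a further subsequence along which, for each rational $t$, the measures $\mu_{n,t}$ converge weakly to a finite measure $\mu_t$ on $\ccone$, and $\mu_t(w)\leq c\,(t^{-\eta}\vee1)$.

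\emph{Step 2. The limits are admissible.} Fix rational $t>0$ and $T>1$, and let $B$ be a continuity set of $\mu_t$ with $\mu_t(B)>0$. The event which defines $\mu_{n,t}(B)$ belongs to $\FF_{\lfloor nt\rfloor}$, and its probability eventually exceeds $n^{-\eta'}$. Theorem~\ref{thm:cond} applies to this event by stationarity. Hence the joint law of
\[
t^{-1/\alpha}a_n^{-1}\big(x+S_{\lfloor nt\rfloor},\ S_{\lfloor ntT\rfloor}-S_{\lfloor nt\rfloor},\ H_{\lfloor nt\rfloor,\lfloor ntT\rfloor}\big)
\]
on $\{\tau_x>nt\}$, divided by $v_n$, converges to $\mu_t\otimes\law(Z_{T-1},K_{T-1})$.

If we ignore the constraint after time $nt$, we see that $\mu_{tT}$ is dominated by a rescaled convolution of $\mu_t$ with the law of $Z_{T-1}$. Thus all the measures $\mu_t$ are absolutely continuous, and in particular they are carried by $\cone$.

By convexity, the constraint after time $nt$ is expressed by the function $\one\{y+k\subset\cone\}$ of the triple $(y,z,k)$. This function can be discontinuous only where $y+k$ lies in $\ccone$ but not in $\cone$. For fixed $k$, the set of such $y$ meets each line parallel to a given vector of $\cone$ at most once, so it has Lebesgue measure zero. The continuous mapping theorem now gives $\mu_{tT}=\mu_tP_T$.

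\emph{Step 3. Proof of (i).} Let $\eta<\kappa$. If $M_n$ is unbounded, then $u_n=v_n$ for infinitely many $n$. Along these indices we obtain an admissible family with $\mu_1(\cone)=1$, contrary to Lemma~\ref{lem:liouville}(i).

\emph{Step 4. The alternative in (ii).} Suppose that $M_n$ is unbounded for some $\eta<\eta_0$. Increasing $\eta$, we may assume that $\eta>\kappa$. By Steps 1 and 2 and Lemma~\ref{lem:liouville}(ii), $u_{\lfloor nt\rfloor}-t^{-\kappa}u_n=o(v_n)$ for each rational $t$. Since $u_n$ is monotone,
\begin{equation}\label{eq:local}
\max_{n\leq m\leq2n}|u_m-(m/n)^{-\kappa}u_n|=o(v_n)\;.
\end{equation}
Let $n$ be large with $u_n\geq v_n/2$. By \eqref{eq:local}, uniformly in $n\leq m\leq2n$,
\[
(1+m)^\eta u_m=(1+o(1))\,(m/n)^{\eta-\kappa}(1+n)^\eta u_n\;.
\]
The term with $m=2n$ is thus at least half of each of the others. It also exceeds $(1+n)^\eta u_n\geq M_n/2$. Therefore $u_{2n}\geq v_{2n}/2$.

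Start from a large $n$ with $u_n=v_n$ and iterate. For intermediate indices use monotonicity. We find that $\liminf_nu_n/v_n>0$. Now \eqref{eq:local} shows that $u_n$ is regularly varying with index $-\kappa$. Moreover, every subsequential limit of $\mu_{n,1}$ is a positive multiple of $\pi$. This proves \eqref{eq:main}.

\emph{Step 5. The lower bound.} Let $\kappa<\eta<\eta_0$, take $y$ and $N$ from Lemma~\ref{lem:liouville}(iii), and put $n_k=N^k$. Consider the events
\[
G_k=\big\{a_{n_k}y+H_{n_k,n_{k+1}}\subset\cone\,,\ \ a_{n_k}y+S_{n_{k+1}}-S_{n_k}\in2a_{n_{k+1}}y+\cone\big\}\;.
\]
Both conditions are open. By Theorem~\ref{thm:cond} and the Portmanteau theorem, there exists $l$ such that $\PP(G_k\mid E)\geq N^{-\eta}$ for all $k\geq l$ and all $E\in\FF_{n_k}$ with $\PP(E)\geq n_k^{-\eta}$. By induction,
\[
\PP(G_l\cap\dots\cap G_{k-1})\geq N^{-\eta(k-l)}\geq n_k^{-\eta}\;,\qquad k>l\;.
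\]
Put $x_0=a_{n_l}y$. On this intersection, $x_0+S_i-S_{n_l}\in\cone$ for $n_l\leq i\leq n_k$, because $\cone+\ccone=\cone$. Hence $\PP(\tau_x>n_k-n_l)\geq n_k^{-\eta}$ for every $x\in x_0+\ccone$, and Step 4 applies with any larger $\eta$.

Finally let $d=1$. On $G_l$ we have $S_{n_{l+1}}-S_{n_l}>a_{n_{l+1}}y$. On the whole intersection it follows that $S_i>S_{n_l}$ for $n_{l+1}\leq i\leq n_k$. The last minimum of $S$ over $[n_l,n_k]$ is then attained before time $n_{l+1}$. Summing over its position and using stationarity, we obtain
\[
n_k^{-\eta}\leq n_{l+1}\,\PP(\tau_0>n_k-n_{l+1})\;.
\]
Thus we may take $x_0=0$.
\end{proof}

The conditional limit theorem extends from the end point to the path.

\begin{corollary}
Suppose that $\kappa<\eta_0$ and that $x$ satisfies \eqref{eq:main}. For $0=t_0<\dots<t_k=1$, the pairs
\[
a_n^{-1}\big(S_{\lfloor nt_i\rfloor}-S_{\lfloor nt_{i-1}\rfloor},\ H_{\lfloor nt_{i-1}\rfloor,\lfloor nt_i\rfloor}\big)\;,\qquad 1\leq i\leq k\;,
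\]
converge jointly in distribution, conditionally on $\{\tau_x>n\}$.
\end{corollary}

\begin{proof}
Take $\kappa<\eta<\eta'<\eta_0$. If $t_0$ is replaced by a rational $t\in(0,t_1)$, the convergence follows from Step 2, with Theorem~\ref{thm:cond} applied to each interval in turn. This replacement changes the first pair by at most $2D_{0,\lfloor nt\rfloor}/a_n$ in each component. By Lemma~\ref{lem:joint}(ii) and Step 4,
\[
\limsup_{n\to\infty}\PP(D_{0,\lfloor nt\rfloor}>\epsilon a_n\mid\tau_x>n)=O(t^{\eta'-\eta})\;,\qquad t\to0\;.
\]
Hence the conditional laws form a Cauchy sequence for the Prokhorov metric.
\end{proof}

\subsection{Sharpness of the mixing rate}

\begin{theorem}\label{thm:sharp}
Let $0<\kappa<1$ and $0<\gamma<\kappa/(1-\kappa)$. There is a real stationary sequence which satisfies Assumptions~\ref{hyp:IP} and~\ref{hyp:mix}, whose limit has exponent $\kappa$, and for which $\PP(\tau_0>n)\geq cn^{-\kappa+\delta}$ with some $\delta>0$.
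\end{theorem}

\begin{proof}
Choose $\gamma_1\in(\gamma,\kappa/(1-\kappa))$ and $\alpha<1$. Let $Y$ be strictly $\alpha$-stable with $\PP(Y<0)=\kappa$, and put $L=1+\lfloor|Y|^{\alpha/(1+\gamma_1)}\rfloor$. Let $\{X_t\}$ be the stationary regenerative sequence whose generic cycle consists of $L$ terms equal to $Y/L$. The law of $L$ is aperiodic and $\EE[L^{1+\gamma}]<\infty$. The coupling of renewal processes \cite{Li} therefore gives $\mix(n)=O(n^{-\gamma})$.

The sums are monotone within a cycle, and they form a stable random walk at the ends of the cycles. By the law of large numbers for the cycle lengths, Assumption~\ref{hyp:IP} holds, with $K$ the convex hull of a stable path on $[0,1]$. Its exponent is $\PP(Y<0)=\kappa$, see \cite[Proposition~VIII.2]{Be}.

Time $1$ falls in the first half of a cycle with $Y>n^{1/\alpha}$ with probability at least
\[
c\,\EE[L;\,Y>n^{1/\alpha}]\geq c\,n^{-\gamma_1/(1+\gamma_1)}\;.
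\]
In that case the sums increase to at least $n^{1/\alpha}/2$. They then stay positive during the next $n$ cycles with probability bounded away from zero. Since $\gamma_1/(1+\gamma_1)<\kappa$, the claim follows.
\end{proof}

\section{The exponent of a regularly varying sequence}\label{sec:exponent}

In this section $d=1$ and $\{X_t\}$ is regularly varying with index $\alpha\in(0,2)$, with $n\PP(|X_0|>a_n)\to1$. We assume the hypotheses of \cite[Theorem~4.5]{BPS}. The main one is that the point process of clusters converges to $\sum_i\delta_{(T_i,Y_i\boldsymbol Q_i)}$. Here $(T_i,Y_i)$ are the points of a Poisson process with intensity $\rmd t\,\theta\alpha y^{-\alpha-1}\rmd y$, and the marks $\boldsymbol Q_i$ are i.i.d.\ copies of a sequence $\{Q_j,j\in\ZZ\}$ with $\EE[(\sum_j|Q_j|)^\alpha]<\infty$. Put
\[
\Sigma=\sum_{j\in\ZZ}Q_j\;,\qquad \Lambda=\inf_k\sum_{j\leq k}Q_j\;,\qquad \Lambda^*=\sup_k\sum_{j\leq k}Q_j\;,
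\]
and note that $\Lambda\leq\Sigma\wedge0$. We also assume that $\PP(\Sigma\neq0)>0$ and, if $\alpha\geq1$, that $na_n^{-1}\EE[X_0;|X_0|\leq a_n]$ converges. The latter holds if $X_0$ is symmetric, or if $\alpha>1$ and $\EE[X_0]=0$.

The cited theorem then says that $S_{\lfloor n\cdot\rfloor}/a_n$ converges, in the Hausdorff metric on graphs, to a stable L\'evy process $V$ with jumps $Y_i\Sigma_i$, decorated at the times $T_i$ by the intervals $V(T_i-)+Y_i[\Lambda_i,\Lambda_i^*]$. Hence Assumption~\ref{hyp:IP} holds with $Z=V(1)$ and with $K$ the range of the decorated path on $[0,1]$.

Let $\mathrm b$ be the drift of $V$ for the truncation function $\one\{|\cdot|\leq1\}$. For $z>0$ define $\Psi(z)\in(-\infty,\infty]$ by
\begin{equation}\label{eq:Psi}
\Psi(z)=\mathrm bz+\theta\,\EE\int_0^\infty\Big[(1+y\Sigma)^z\one_{\{1+y\Lambda>0\}}-1-zy\Sigma\one_{\{|y\Sigma|\leq1\}}\Big]\alpha y^{-\alpha-1}\rmd y\;.
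\end{equation}

\begin{theorem}\label{thm:exponent}
With the convention $\sup\emptyset=0$,
\[
\kappa=\alpha^{-1}\sup\{z>0:\Psi(z)<0\}\;.
\]
If $\rho=\PP(Z<0)\in(0,1)$, then $\kappa\geq\rho$, with equality if and only if
\begin{equation}\label{eq:nospike}
\Lambda=\Sigma\wedge0\quad\text{a.s.}
\end{equation}
If moreover $\gamma>\rho/(1-\rho)$, then \eqref{eq:spitzer} holds if and only if \eqref{eq:nospike} holds. When \eqref{eq:nospike} fails, $\PP(\tau_0>n)=O(n^{-\rho-\delta})$ for some $\delta>0$.
\end{theorem}

\begin{proof}
We use the Lamperti representation \cite{La}, as was done for undecorated stable processes in \cite{CC}. Kill the process $1+V$ at the first time $I$ at which it, or one of its decorations, reaches $(-\infty,0]$. Then $q(1,t)=\PP(I>t)$, so that $\kappa=\sup\{v>0:\EE[I^v]<\infty\}$.

The killed process is a positive self-similar Markov process. Its generator at the point $1$ is
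\[
f\mapsto\mathrm bf'(1)+\theta\,\EE\int_0^\infty\Big[f(1+y\Sigma)\one_{\{1+y\Lambda>0\}}-f(1)-f'(1)y\Sigma\one_{\{|y\Sigma|\leq1\}}\Big]\alpha y^{-\alpha-1}\rmd y\;.
\]
By Lamperti's theorem it is a time change of $\rme^{\xi}$, where $\xi$ is a possibly killed L\'evy process and $\rme^\xi$ has the same generator at $1$. With $\rme^\xi=0$ after killing, this gives
\[
\EE[\rme^{z\xi_1}]=\rme^{\Psi(z)}\;,\qquad I=\int_0^\infty\rme^{\alpha\xi_s}\,\rmd s\;.
\]
We recall why $\EE[I^v]<\infty$ if and only if $\Psi(\alpha v)<0$ (cf.\ \cite{Ri}). Write $I=I_0+\rme^{\alpha\xi_1}I'$, where $I_0>0$ is the integral over $[0,1]$ and $I'$ is a copy of $I$ independent of $(I_0,\xi_1)$. If $\EE[I^v]<\infty$, then $\EE[I^v]>\rme^{\Psi(\alpha v)}\EE[I^v]$. Conversely, if $\Psi(\alpha v)<0$, then $\EE[I_0^v]<\infty$ by \cite[Theorem~25.18]{Sa}. Iterating the decomposition expresses $I$ as a series whose terms have geometrically decreasing moments of order $v$. This proves the formula for $\kappa$.

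Let $\Psi_0$ be defined by \eqref{eq:Psi} with $\Sigma\wedge0$ in place of $\Lambda$. It corresponds to the undecorated process, whose exponent is $\rho$ by \cite[Proposition~VIII.2]{Be}. Both $\Psi$ and $\Psi_0$ are finite and continuous on $(0,\alpha)$, so the formula just proved gives $\Psi_0(\alpha\rho)=0$. For $0<z<\alpha$,
\begin{equation}\label{eq:diff}
\Psi_0(z)-\Psi(z)=\theta\,\EE\int_0^\infty(1+y\Sigma)^z\one_{\{1+y\Lambda\leq0<1+y\Sigma\}}\,\alpha y^{-\alpha-1}\rmd y\;.
\end{equation}
If \eqref{eq:nospike} holds, then $\Psi=\Psi_0$ and $\kappa=\rho$. Otherwise \eqref{eq:diff} is positive, so $\Psi(\alpha\rho)<0$ and $\kappa>\rho$. The remaining assertions follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Condition \eqref{eq:nospike}, imposed on both $\{X_t\}$ and $\{-X_t\}$, is exactly the condition under which \cite[Section~4.4]{BPS} obtains convergence in Skorohod's $M_2$ topology. Hence at least one of the two classical exponents is wrong whenever the limit has nontrivial decorations.
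\end{remark}

\begin{example}\label{ex:MA}
Let $X_t=\varepsilon_t-\phi\varepsilon_{t-1}$, where $0<\phi<1$ and the $\varepsilon_t$ are i.i.d.\ standard Cauchy variables. The cluster is $\pm(1,-\phi)$ with a symmetric sign, and $\PP(S_n>0)=1/2$ for all $n$. Up to a positive factor, $\Psi_0(z)$ equals the principal value
\[
\int_\RR\big[(1+s)_+^z-1\big]s^{-2}\,\rmd s=-\pi z\cot(\pi z)\;.
\]
A downward jump from $1$ to $v>0$ has a decoration which reaches zero exactly when $v\leq\phi$. By \eqref{eq:diff}, $\kappa$ is the unique solution in $(1/2,1)$ of
\[
-\pi\kappa\cot(\pi\kappa)=\int_0^\phi\frac{v^\kappa}{(1-v)^2}\,\rmd v\;.
\]
Since $\gamma$ can be taken arbitrarily large, $\PP(\tau_0>n)$ is regularly varying with index $-\kappa$. As $\phi$ increases from $0$ to $1$, the exponent increases from $1/2$ to $1$. The two limiting values are those of the symmetric random walk and of the probability that the first of $n$ i.i.d.\ observations is the smallest.
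\end{example}

\begin{example}
Consider a GARCH$(1,1)$ process with Gaussian innovations and tail index $\alpha<1$, as in \cite[Section~4.2]{BPS}. It is strongly mixing at a geometric rate \cite{BDM}. Given their moduli, the $Q_j$ have independent symmetric signs, and at least two of them are nonzero. Choose $k$ with nonzero terms both in $\{j\leq k\}$ and in $\{j>k\}$. With positive probability $\sum_{j\leq k}Q_j<0<\sum_{j>k}Q_j$, so \eqref{eq:nospike} fails. Hence $\PP(\tau_0>n)=O(n^{-1/2-\delta})$, although the signs of the observations are fair coin tosses, independent of their moduli.
\end{example}

\section{Record times}\label{sec:records}

We return to the general setting of Assumptions~\ref{hyp:IP} and~\ref{hyp:mix}, with $d=1$ and $\zeta=1$. Put
\[
A_{i,k}=\{S_k>S_j\text{ for all }i\leq j<k\}\;,\qquad R_n=\sum_{k=1}^n\one_{A_{0,k}}\;,\qquad \hat u_n=\PP(A_{0,n})\;.
\]
Thus $R_n$ counts the records of the partial sums. The reversed sequence $\{X_{-t}\}$ has the same mixing coefficients, and it satisfies Assumption~\ref{hyp:IP} with limit $(Z,Z-K)$. Let $\hat\kappa$ be its exponent. In the setting of Section~\ref{sec:exponent}, it is obtained by replacing $\Lambda$ with $\Sigma-\Lambda^*$. By stationarity, $\hat u_n$ is the probability of $\{\tau_0>n\}$ for the reversed sequence.

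\begin{theorem}\label{thm:records}
\begin{enumerate}[(i)]
\item Suppose that $\gamma>1$ and $0<\hat\kappa<\gamma/(1+\gamma)$, and put $\beta=1-\hat\kappa$. Then $r_n=\Gamma(\beta)n\hat u_n$ is regularly varying with index $\beta$, and
\[
\big(R_{\lfloor nt\rfloor}/r_n\big)_{t\geq0}\dto\big(\inf\{s:\sigma_s>t\}\big)_{t\geq0}
\]
in the topology of locally uniform convergence. Here $\sigma$ is the subordinator with $\EE[\rme^{-z\sigma_s}]=\rme^{-sz^\beta}$.
\item If $\hat\kappa\geq1$ and $\mix(n)$ decays faster than any power, then $\EE[R_n]=O(n^\epsilon)$ for every $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) and the regular variation of $\hat u_n$ follow from Theorem~\ref{thm:main}. For the limit in (i) we derive an asymptotic renewal equation, in the spirit of Darling and Kac \cite{DK}. The assumptions imply that
\begin{equation}\label{eq:exponents}
2\hat\kappa<\gamma\;,\qquad \hat\kappa/\gamma<\beta\;.
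\end{equation}
Let $g\geq0$ be continuous on $[0,\infty)$ with compact support. To simplify notation, take the support in $[0,1]$. Define
\[
W_i=r_n^{-1}\sum_{k>i}g(k/n)\one_{A_{i,k}}\;,\qquad \Phi_n(i)=\EE[\rme^{-W_i}]\;.
\]
On $A_{i,k}$, the events $A_{i,l}$ and $A_{k,l}$ coincide for all $l>k$. Telescoping therefore gives
\begin{equation}\label{eq:telescope}
1-\rme^{-W_i}=\sum_{k>i}\one_{A_{i,k}}\big(1-\rme^{-g(k/n)/r_n}\big)\rme^{-W_k}\;.
\end{equation}

\emph{Step 1.} We claim that for each $s>0$, uniformly in $i+sn\leq k\leq n$,
\begin{equation}\label{eq:regen}
\EE[\rme^{-W_k}\mid A_{i,k}]-\Phi_n(k)\to0\;.
\end{equation}
Let $E$ be either $A_{i,k}$ or the whole space, so that $E\in\FF_k$ and $\PP(E)\geq\hat u_n$. Take $0<2\delta<\delta'<1$ and put $k'=k+\lfloor\delta n\rfloor$. Since $\mix(\lfloor\delta n\rfloor)=o(\hat u_n)$, we have $\EE[\rme^{-W_{k'}}\mid E]-\Phi_n(k')\to0$. It is thus enough to make $\EE[\,|W_k-W_{k'}|\mid E]$ small.

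Consider first the terms of $W_k$ and $W_{k'}$ with index at most $k+\delta'n$. For $j\in\{k,k'\}$, the event $A_{j,j+m}$ is contained in $A_{j+\lceil m/2\rceil,j+m}$. Hence
\[
\PP(A_{j,j+m}\mid E)\leq\hat u_{\lfloor m/2\rfloor}+1\wedge\big(cm^{-\gamma}/\hat u_n\big)\;.
\]
Sum over $m\leq\delta'n$ and divide by $r_n$. By Karamata's theorem the first terms give at most $c\,\delta'^{\beta}+o(1)$. Since $\gamma>1$, the second terms give at most $c\,\hat u_n^{-1/\gamma}/r_n$, which tends to zero by \eqref{eq:exponents}.

Now let $k+\delta'n<l\leq n$ and $m=l-k'$, so that $m\geq\delta'n/2$. We have $A_{k,l}\subset A_{k',l}$, and for every $\epsilon>0$,
\[
A_{k',l}\setminus A_{k,l}\subset\big(A_{k',l}\cap\{S_l-S_{k'}\leq\epsilon a_n\}\big)\cup\big(\{D_{k,k'}>\epsilon a_n\}\cap A_{l-\lfloor m/2\rfloor,l}\big)\;.
\]
By \eqref{eq:exponents}, mixing errors across gaps of order $n$ are $o(\hat u_n^2)$. Given $E$, the first event on the right thus has probability at most
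\[
\hat u_m\big\{\hat\pi\big((0,\epsilon(2/\delta')^{1/\alpha}]\big)+o(1)\big\}\;,
\]
where $\hat\pi$ is the limit law in \eqref{eq:main} for the reversed sequence. The second event has conditional probability at most
\[
\hat u_{\lfloor m/2\rfloor}\big\{\PP(D_{k,k'}>\epsilon a_n\mid E)+o(1)\big\}\;.
\]
By Lemma~\ref{lem:joint}(i) with $\eta'\in(\hat\kappa,\eta_0)$, the probability in braces is at most $c(\delta/\epsilon^\alpha)^{\eta'}+o(1)$ for $\delta<\epsilon^\alpha$. Sum these bounds over $l$ and divide by $r_n$. Letting $n\to\infty$, and then $\delta$, $\epsilon$ and $\delta'$ tend to zero in this order, proves \eqref{eq:regen}.

\emph{Step 2.} Put $U_nf(i)=r_n^{-1}\sum_{k>i}\hat u_{k-i}\,g(k/n)f(k)$. These operators are uniformly bounded for the supremum norm. The terms with $k-i<sn$ contribute at most $cs^\beta+o(1)$, both to $U_n1(i)$ and to the expectation of \eqref{eq:telescope}. Hence \eqref{eq:regen} yields
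\[
\Phi_n=1-U_n\Phi_n+o(1)\quad\text{uniformly on }\{0,\dots,n\}\;.
\]
By regular variation, with $t_0=0$,
\[
U_n^j1(0)\to g_j=\int_{0<t_1<\dots<t_j}\prod_{i=1}^j\frac{g(t_i)(t_i-t_{i-1})^{\beta-1}}{\Gamma(\beta)}\,\rmd t_i\leq\frac{\|g\|_\infty^j}{\Gamma(1+j\beta)}\;.
\]
Iterate the equation $j$ times, let $n\to\infty$, and then let $j\to\infty$. We obtain $\Phi_n(0)\to\sum_{j\geq0}(-1)^jg_j$.

The potential density of $\sigma$ is $t^{\beta-1}/\Gamma(\beta)$, so $j!\,g_j$ is the $j$-th moment of $\int_0^\infty g(\sigma_s)\,\rmd s$. The limit is therefore the Laplace functional of the occupation measure of $\sigma$. The normalized counting measures of the record times converge in distribution to this measure. Its distribution function is the continuous inverse of $\sigma$, and the theorem follows by monotonicity.
\end{proof}

\begin{example}
For the moving average of Example~\ref{ex:MA}, the reversed cluster is $\pm(-\phi,1)$. An upward jump from $1$ to $v$ now has a decoration which reaches zero exactly when $v\geq1/\phi$. Up to a positive factor, \eqref{eq:Psi} becomes
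\[
\hat\Psi(z)=\mathrm{p.v.}\int_0^{1/\phi}\frac{v^z-1}{(v-1)^2}\,\rmd v-\frac1{1-\phi}\;,\qquad \hat\Psi(1)=\log\frac{1-\phi}\phi-\frac1{1-\phi}\;.
\]
The function $\hat\Psi$ is convex and negative near zero. So $\hat\kappa<1$ if and only if $\phi<\phi_0$, where $\phi_0\approx0.218$ is the value at which $\hat\Psi(1)=0$.

For $\phi<\phi_0$, the number of records has a Mittag--Leffler limit of index $1-\hat\kappa\in(0,1/2)$. For $\phi\geq\phi_0$, its mean grows more slowly than any power of $n$. In both cases the finite-dimensional distributions of $S_{\lfloor n\cdot\rfloor}/n$ converge to those of a symmetric Cauchy process, whereas a Cauchy random walk has a number of records of order $\sqrt n$.
\end{example}

\section{Lemmas}\label{sec:lemmas}

\subsection{The large deviation bound}

\begin{proof}[Proof of Lemma~\ref{lem:LD}]
Write $\epsilon=\PP(D_{0,m}>y)$. Since $\eta<\gamma$, we may assume that $\epsilon>0$, that $y$ is large and that $m\leq b(y)$. We show that for every $\zeta'\in(0,\zeta)$,
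\begin{equation}\label{eq:rawLD}
\epsilon\leq c\,(m/b(y))^{\zeta'}+c\,b(y)^{-\eta_0}\;.
\end{equation}
Both claims follow by taking $\zeta'$ close to $\zeta$, because $(m/b)^{\zeta'}\wedge m^{-\gamma}\leq b^{-\zeta'\gamma/(\zeta'+\gamma)}$.

If $\zeta>1$, then \eqref{eq:rawLD} follows from Markov's inequality and Potter's bounds. Let $\zeta=1$. By tightness, there is $s$ with $\PP(D_{0,n}>sa_n)\leq1/4$ for all $n$. Take $n=b(y/s)-1$. Then $n\geq c\,b(y)$ and $\PP(D_{0,n}\leq y)\geq3/4$.

Let $k=\lceil1/\epsilon\rceil$, and choose a positive integer $g\leq c\epsilon^{-1/\gamma}$ with $k\,\mix(g)\leq1/4$. If $k(m+g)\leq n$, then $[0,n]$ contains $k$ intervals of length $m$ separated by gaps of length $g$. In that case
\[
\PP(D_{0,n}\leq y)\leq(1-\epsilon)^k+k\,\mix(g)\leq\rme^{-1}+1/4<3/4\;,
\]
a contradiction. Hence $n<k(m+g)\leq2m/\epsilon+c\epsilon^{-1-1/\gamma}$, which gives \eqref{eq:rawLD}.
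\end{proof}

\subsection{A positive eigenfunction}

The rest of this section concerns only the limit $(Z,K)$. The general scheme, a Lyapunov function followed by a Doob transform and a coupling, is familiar from the theory of nonconservative semigroups, see \cite{BCGM}. Monotonicity and scaling take the place of irreducibility assumptions.

Fix $0<\eta<p/\alpha<\eta_0$. Then $\EE[|Z|^p]<\infty$, by stability if $\zeta=1$ and by Fatou's lemma otherwise. For every $T\geq2$ there is a compact set $F_T\subset\cone$ such that
\begin{equation}\label{eq:lyap}
P_T(w\one_{\cone\setminus F_T})\leq2^{p+1}T^{-p/\alpha}w\;.
\end{equation}
Indeed, let $Y=T^{-1/\alpha}(y+Z_{T-1})$. Then $\EE[w(Y)]\leq2^pT^{-p/\alpha}|y|^p+c$, which gives \eqref{eq:lyap} for large $|y|$. For bounded $y$, the variables $w(Y)$ are uniformly integrable and the densities of $Y$ are uniformly bounded. So $\EE[w(Y);Y\in\cone\setminus F]$ is uniformly small for a large compact set $F$.

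Fix an integer $T_0\geq2$ such that $\lambda=2^{p+1}T_0^{-p/\alpha}<T_0^{-\eta}$. Write $P=P_{T_0}$, $F=F_{T_0}$ and $B=\sup_Fw$. Then
\begin{equation}\label{eq:drift}
Pw\leq\lambda w+BP\one_F\;,\qquad P^kw\leq\lambda^kw+B\sum_{j=1}^k\lambda^{k-j}P^j\one_F\;.
\end{equation}
Let $r$ be the spectral radius of $P$ on the Banach lattice of Borel functions on $\cone$ with finite norm $\|f\|=\sup|f|/w$.

\begin{lemma}\label{lem:eigen}
We have $r\geq T_0^{-\kappa}$. If $r>\lambda$, then $r=T_0^{-\kappa}$ and
\begin{equation}\label{eq:reach}
\limsup_{j\to\infty}P^j(y,F)^{1/j}\geq r\quad\text{for all }y\in\cone\;.
\end{equation}
In that case there is also a function $h\leq cw$, bounded away from zero on compact subsets of $\cone$, such that $P_Th=T^{-\kappa}h$ for all $T\geq1$.
\end{lemma}

\begin{proof}
The first claim follows from $q(y,T_0^k-1)=P^k1(y)\leq\|P^k\|w(y)$.

Suppose that $r>\lambda$, and let $G_z=\sum_{k\geq0}z^{-k}P^k$ for $z>r$. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite[Proposition~V.4.1]{Sc}. Hence $\|G_zw\|=\|G_z\|\to\infty$ as $z\downarrow r$. By \eqref{eq:drift}, $(1-\lambda/z)G_zw\leq w+BG_z1$, so that $\epsilon_z=1/\|G_z1\|\to0$. The functions $f_z=\epsilon_zG_z1$ are increasing, have norm one, and satisfy
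\[
f_z=\epsilon_z+z^{-1}Pf_z\;.
\]
Choose a sequence $z\downarrow r$ along which $f_z/w$ converges weakly-$*$ in $L^\infty(\cone)$. Each measure $P(y,\cdot)$ has a density and integrates $w$, so $Pf_z$ converges at every point. Thus $f_z$ converges pointwise to an increasing function $f\leq w$ with $Pf=rf$. By \eqref{eq:lyap} and the uniform bound on the densities,
\[
1=\|f_z\|\leq\epsilon_z+\lambda/z+c\int_Ff_z(y)\,\rmd y\;,
\]
so $f$ is not identically zero.

Scaling gives $P^k1(T_0^{-1/\alpha}y)=q(y,T_0^{k+1}-T_0)\geq P^{k+1}1(y)$. Summing over $k$ and passing to the limit, we find that $f(T_0^{-1/\alpha}y)\geq rf(y)$. Since $f$ is increasing, it is positive everywhere on $\cone$.

Now $r^kf\leq P^kw$ and \eqref{eq:drift} imply \eqref{eq:reach}. As $P^j(y,F)\leq q(y,T_0^j-1)$, we get $r\leq T_0^{-\kappa}$, and equality follows. Finally put
\[
h=\int_1^{T_0}s^{\kappa-1}P_sf\,\rmd s\;.
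\]
The map $s\mapsto s^\kappa P_sf$ is invariant under $s\mapsto T_0s$, whence $P_Th=T^{-\kappa}h$ for all $T\geq1$. Clearly $h\leq cw$. The function $h$ is positive and increasing, so it is bounded away from zero on compact sets.
\end{proof}

\subsection{Uniqueness of the entrance law}

\begin{proof}[Proof of Lemma~\ref{lem:liouville}]
If $\kappa>\eta$, Lemma~\ref{lem:eigen} gives $r\leq\lambda\vee T_0^{-\kappa}<T_0^{-\eta}$. For an admissible family, $\mu_t(w)\leq\|P^k\|\,\mu_{t/T_0^k}(w)\to0$. This proves (i).

From now on let $\kappa<\eta$. Then $r\geq T_0^{-\kappa}>T_0^{-\eta}>\lambda$, so all conclusions of Lemma~\ref{lem:eigen} hold. For (iii), choose $y$ with $F\subset2y+\cone$ and take $N=T_0^j$ with a suitable $j$ from \eqref{eq:reach}. It remains to prove (ii).

\emph{Step 1. Tightness.} Let $\{\mu_t\}$ be admissible. The quantity $e=t^\kappa\mu_t(h)$ does not depend on $t$. Since $\one_F\leq ch$, we obtain from \eqref{eq:drift} that
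\[
\mu_t(w)\leq\lambda\mu_{t/T_0}(w)+c\,e\,t^{-\kappa}\;.
\]
Iterate this inequality. As $\lambda T_0^\kappa<\lambda T_0^\eta<1$, it yields $\mu_t(w)\leq c\,e\,t^{-\kappa}$ for all $t$. In particular $e>0$ unless the family is zero.

For a nonzero family, the probability measures $\nu_t=e^{-1}t^\kappa h\mu_t$ satisfy $\nu_{tT}=\nu_t\tilde P_T$, where
\[
\tilde P_T(y,\rmd y')=T^\kappa\frac{h(y')}{h(y)}P_T(y,\rmd y')
\]
is a Markov kernel. By \eqref{eq:lyap}, applied from time $t/T$ to time $t$, we have $\nu_t(\cone\setminus F_T)\leq cT^{\kappa-p/\alpha}$ for rational $T\geq2$. Hence $\{\nu_t\}$ is tight in the open set $\cone$.

\emph{Step 2. Coupling.} Let $F'\subset\cone$ be compact. We show that there are a rational $T>1$ and $\delta>0$ such that
\begin{equation}\label{eq:overlap}
\big(\tilde P_T(y,\cdot)\wedge\tilde P_T(y',\cdot)\big)(\cone)\geq\delta\;,\qquad y,y'\in F'\;.
\end{equation}
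Let $F^a$ denote the closed $a$-neighbourhood of $F$, and choose $a>0$ with $F^{3a}\subset\cone$. Fix a rational $s>1$ so close to $1$ that, for every $v\in F^a$, with probability at least $7/8$ we have both $v+K_{s-1}\subset\cone$ and $s^{-1/\alpha}(v+Z_{s-1})\in F^{3a}$. Translations are continuous in $L^1$, so the laws of $v+Z_{s-1}$ and $v'+Z_{s-1}$ have common mass at least $3/4$ when $|v-v'|$ is small enough. For such $v,v'\in F^a$,
\begin{equation}\label{eq:near}
\big(P_s(v,\cdot)\wedge P_s(v',\cdot)\big)(F^{3a})\geq1/2\;.
\end{equation}

Choose $y_0\in\cone$ with $F'\subset y_0+\cone$. By \eqref{eq:reach}, $P^j(y_0,F)>0$ for arbitrarily large $j$. Use the same realization of $(Z_{T_0^j-1},K_{T_0^j-1})$ for the starting points $y_0$, $y$ and $y'$. If the path from $y_0$ survives and its rescaled end point lies in $F$, then the other two paths survive as well. Their rescaled end points lie within $cT_0^{-j/\alpha}$ of the first one. For large $j$, \eqref{eq:near} applies to them. Taking $T=sT_0^j$, we obtain
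\[
\big(P_T(y,\cdot)\wedge P_T(y',\cdot)\big)(F^{3a})\geq P^j(y_0,F)/2\;.
\]
This gives \eqref{eq:overlap}, since $h$ is bounded above on $F'$ and bounded away from zero on $F^{3a}$.

\emph{Step 3. Conclusion.} Let $\{\nu_t\}$ and $\{\nu'_t\}$ come from two nonzero admissible families. The total variation distance $\Delta(t)=(\nu_t-\nu'_t)^+(\cone)$ is nonincreasing in $t$. Given $\epsilon>0$, choose a compact set $F'$ which carries mass at least $1-\epsilon$ for all these measures. The positive and negative parts of $\nu_t-\nu'_t$ then both give mass at least $\Delta(t)-\epsilon$ to $F'$. By \eqref{eq:overlap},
\[
\Delta(tT)\leq\Delta(t)-\delta(\Delta(t)-\epsilon)\;.
\]
Letting $t\to0$ shows that $\Delta(0+)\leq\epsilon$. Hence $\nu_t=\nu'_t$ for all $t$.

For rational $s>0$, the family $\{\mu_{st}\}$ is admissible together with $\{\mu_t\}$. It follows that $\nu_t$ depends neither on $t$ nor on the family. Since $\mu_t=e\,t^{-\kappa}h^{-1}\nu_t$, this proves (ii).
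\end{proof}

\end{document}
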